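\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\av}{\mathfrak{a}}
\newcommand{\per}{2\pi\sqrt{-1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title{Complete complex Cartan geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The complete complex Cartan geometries modelled on a homogeneous variety of a semisimple group are all flat just when that variety has no nonconstant holomorphic function. Complete complex geometries with a compact simply connected model are flat. In a parabolic geometry, a single complete vector field can be enough.
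\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
McKay \cite{McKay} proved that a complete complex Cartan geometry modelled on a rational homogeneous variety is isomorphic to its model. We ask which other models force flatness.

\begin{theorem}\label{thm:main}
Let $G$ be a connected complex semisimple Lie group and $H \subset G$ a closed complex subgroup. Suppose that $H$ is algebraic, or else that $H$ is connected and normalized by a maximal torus of $G$. The following are equivalent:
\begin{enumerate}
\item every complete complex Cartan geometry modelled on $G/H$ is flat;
\item every holomorphic function on $G/H$ is constant.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:compact}
A complete complex Cartan geometry whose model is compact and simply connected is flat, and is the quotient of its model by a finite group. Here the group of the model can be any complex Lie group.
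\end{corollary}

When the model does have functions, they determine how much curvature a complete geometry can have. Think of functions on $G/H$ as functions on $G$. Let $\hat\h$ be the set of $A \in \g$ whose left invariant vector field kills every holomorphic function on $G/H$.

\begin{theorem}\label{thm:nullity}
Let $G$ be a connected complex reductive group and $H \subset G$ an algebraic subgroup. The curvature $\kappa$ of every complete complex Cartan geometry modelled on $G/H$ satisfies $\kappa(A,\cdot)=0$ for all $A \in \hat\h$. If $G$ is semisimple and $A \notin \hat\h$, then some complete complex Cartan geometry modelled on $G/H$ has $\kappa(A,\cdot)\ne 0$.
\end{theorem}

For McKay's own models we also cut the completeness hypothesis down to one vector field.

\begin{theorem}\label{thm:one}
In any complex parabolic geometry on a connected manifold, modelled on $G/P$, the elements $A \in \g$ whose constant vector field $\vec A$ is complete form a parabolic subalgebra $\q \supset \p$, and $\kappa(\q,\cdot)=0$. In particular, if $\vec A$ is complete for one element $A$ which lies in no proper parabolic subalgebra containing $\p$, then the geometry is isomorphic to its model.
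\end{theorem}

So a holomorphic projective connection with one complete constant vector field which is not vertical is the standard one on projective space.

The earlier results of this kind rest on rational curves. McKay uses completeness to roll the circles of the model, i.e.\ its compact homogeneous curves, onto the manifold. He then kills the curvature along them, much as Hwang \& Mok \cite{HwangMok} do on uniruled varieties. Biswas \& McKay \cite{BiswasMcKay} allow any model, and prove that curvature vanishes in the directions of rational curves, but they assume that the manifold contains such curves. For complete geometries we know of no improvement on \cite{McKay}, which is the result quoted by Erickson \& McKay \cite{EricksonMcKay}.

Algebraic subgroups satisfying condition (2) of Theorem~\ref{thm:main} are called \emph{epimorphic}. They were studied by Bien \& Borel \cite{BienBorel}, and rational curves in their homogeneous spaces by Bien, Borel \& Koll\'ar \cite{BBK}. They are far more plentiful than parabolic subgroups, and their homogeneous spaces need not contain any circle (Example~\ref{ex:nocircles}). We cannot simply roll other curves, since completeness provides only flow lines of constant vector fields. For real geometries this is known to be strictly weaker than the ability to roll all curves \cite{Clifton,EricksonMcKay}.

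Our proof uses no rational curves. Each one dimensional torus in $H$ filters the holomorphic functions on the bundle of the geometry. Completeness lets us add these filtrations, in the way that one adds cocharacters in the vector building of $G$; compare the polygons of Kapovich, Leeb \& Millson \cite{KLM}. An optimization in the manner of Kempf \cite{Kempf} then turns a semi-invariant function on the bundle into a semi-invariant vector in a $G$-module. We apply this to a determinant built from the curvature.

\section{Cartan connections}
Manifolds, Lie groups and maps are complex analytic. Modules are finite dimensional. A vector field is complete if its flow is defined for all complex times.

\subsection{Curvature}
\begin{definition}
A \emph{Cartan geometry} modelled on $G/H$ consists of a principal right $H$-bundle $E \to M$ over a connected manifold and a $\g$-valued 1-form $\omega$ on $E$, subject to three conditions. First, $\omega$ is a linear isomorphism on each tangent space, so that each $A \in \g$ has a \emph{constant vector field} $\vec A=\omega^{-1}(A)$. Second, the fields $\vec A$ with $A \in \h$ generate the $H$-action. Third, $r_h^*\omega=\Ad_h^{-1}\omega$ for $h \in H$. The geometry is \emph{complete} if every $\vec A$ is complete.
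\end{definition}

The curvature $\kappa(A,A')=\left(d\omega+\frac12[\omega,\omega]\right)(\vec A,\vec A')$ satisfies
\begin{align*}
\omega\big([\vec A,\vec A']\big)&=[A,A']-\kappa(A,A'),\\
\kappa_{xh}(A,A')&=\Ad_h^{-1}\kappa_x(\Ad_hA,\Ad_hA').
\end{align*}
The geometry is \emph{flat} if $\kappa=0$. A complete flat geometry is locally Klein, so it has the same universal covering space as its model; see \cite{Sharpe} and \cite[Section 2]{McKay}.

\begin{definition}
The \emph{nullity} of the geometry is
\[
\n=\{A \in \g : \kappa(A,\cdot)=0 \text{ everywhere on } E\}.
\]
\end{definition}
The nullity is $H$-invariant and contains $\h$. An element $A$ lies in $\n$ just when $[\vec A,\vec A']=\overrightarrow{[A,A']}$ for all $A'$, so the Jacobi identity makes $\n$ a subalgebra.

\subsection{Systems}
We will need to take products, so we forget that the constant vector fields form a frame. For a function $v$, write $(R_hv)(y)=v(yh)$.

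\begin{definition}
A \emph{$(G,H)$-system} is a manifold $N$ with a right $H$-action and a linear map $A \mapsto \vec A$ from $\g$ to the vector fields on $N$. We require that the $\vec A$ with $A \in \h$ generate the action, and that $R_h\vec AR_h^{-1}=\overrightarrow{\Ad_hA}$ for $h \in H$ and $A \in \g$. The system is \emph{complete} if every $\vec A$ is complete.
\end{definition}

In any system, $[\vec A,\vec A']=\overrightarrow{[A,A']}$ as long as $A \in \h$. The bundle of a Cartan geometry is a system. A manifold with a right $G$-action is a complete system. Products of complete systems are complete systems.

We always write $V$ for the space of holomorphic functions on $N$, with the topology of locally uniform convergence. If $\vec A$ is complete, composition with its flow is a continuous operator on $V$, given by the convergent Taylor series
\[
e^{t\vec A}v=\sum_k \frac{t^k}{k!}\vec A^kv.
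\]
Hence a closed subspace of $V$ invariant under $\vec A$ is invariant under $e^{t\vec A}$.

\begin{definition}
A linear form $\chi$ on $\h$ \emph{occurs} in a system if some nonzero $v \in V$ satisfies $\vec Av=\chi(A)v$ for all $A \in \h$. It is \emph{effective} if there are an integer $m>0$ and a nonzero vector $w$ in a $G$-module with $Aw=m\chi(A)w$ for all $A \in \h$.
\end{definition}

Let $\chi_\n(A)$ be the trace of $A \in \h$ acting on $\g/\n$.

\begin{lemma}\label{lem:det}
For any Cartan geometry, the system $E \times \g \times \g^*$ carries functions $v_A$, linear in $A \in \g$, such that $R_hv_A=v_{\Ad_hA}$, and such that $v_A=0$ just when $A \in \n$. If the geometry is complete, then $\chi_\n$ occurs in a complete system.
\end{lemma}
\begin{proof}
Let $G$ act on the right on $\g \times \g^*$ by $(A',\ell)g=(\Ad_g^{-1}A',\ell\circ\Ad_g)$, and set $v_A(x,A',\ell)=\ell(\kappa_x(A,A'))$. The first claim follows from the equivariance of $\kappa$. Let $A_1,\dots,A_q$ project to a basis of $\g/\n$. The functions $v_{A_i}$ are linearly independent, so
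\[
v(y_1,\dots,y_q)=\det\big(v_{A_i}(y_j)\big)
\]
is a nonzero function on $(E \times \g \times \g^*)^q$. The operator $R_h$ multiplies it by the determinant of $h$ on $\g/\n$.
\end{proof}

\subsection{The observable hull}
In this subsection $G$ is connected and reductive, and $H$ is algebraic or connected. Let $\hat H \subset G$ be the subgroup which fixes, in every $G$-module, every vector killed by $\h$. This is an algebraic subgroup, the \emph{observable hull} of the identity component $H^0$.

\begin{lemma}\label{lem:hull}
For $A \in \g$, the following are equivalent: \textup{(a)} $A \in \hat\h$; \textup{(b)} $A$ kills every $H$-fixed vector in every irreducible $G$-module; \textup{(c)} $A$ lies in the Lie algebra of $\hat H$.
\end{lemma}
\begin{proof}
Apply the Peter--Weyl theorem to left translation by a maximal compact subgroup. It shows that the functions $g \mapsto \ell(gw)$, with $w$ an $H$-fixed vector in an irreducible module and $\ell$ a linear form, span a dense subspace of the holomorphic functions on $G/H$. The derivative of $\ell(gw)$ along $A$ is $\ell(gAw)$. So (a) and (b) are equivalent, and for connected $H$ they are equivalent to (c). If $H$ is algebraic, each holomorphic function on $G/H^0$ satisfies a monic polynomial equation whose coefficients are functions on $G/H$. Therefore replacing $H$ by $H^0$ does not change $\hat\h$.
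\end{proof}

In particular, the holomorphic functions on $G/H$ are all constant just when $\hat H=G$.

\begin{lemma}\label{lem:reduce}
Let $\n$ be an $H$-invariant subalgebra of $\g$ containing $\h$, and suppose that $\chi_\n$ is effective.
\begin{enumerate}
\item If $H$ is algebraic, then $\hat\h \subset \n$.
\item If $G$ is semisimple and $\hat H=G$, then $\n=\g$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $w \ne 0$ on which $\h$ acts by $m\chi_\n$. Let $u$ span the line $\Lambda^{\dim \n}\n \subset \Lambda^{\dim \n}\g$. Since $G$ is unimodular, $\h$ acts on $u$ by $-\chi_\n$. So $\h$ kills $w \otimes u^{\otimes m}$, and $\hat H$ fixes this tensor. Thus $\hat H$ preserves the line of $u$, and so preserves $\n$.

(1) Let $I$ be the subgroup generated by the $\hat H$-conjugates of $H^0$. It is a closed normal subgroup of $\hat H$. Its Lie algebra is generated by the $\hat H$-conjugates of $\h$, so lies in $\n$. By the descending chain condition, $\hat H$ is the stabilizer of a single vector in some $G$-module. For such a stabilizer, every algebraic $\hat H$-module embeds in a $G$-module \cite[Theorem 2.1]{Grosshans}. Embed a faithful module of $\hat H/I$. It is killed by $\h$, so fixed by $\hat H$. Hence $I=\hat H$.

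(2) Now $\n$ is an ideal. The complementary ideal is killed by $\h$, so it is fixed by $G$, and must be zero.
\end{proof}

The main task is therefore to show that certain linear forms which occur in complete systems are effective.

\section{Parabolic geometries}
\subsection{Fourier series}
An entire function $F \colon \C \to V$ with period $\per\,n$, for an integer $n>0$, has a Fourier series $F(t)=\sum e^{kt}F_k$, summed over $k \in \frac1n\Z$. We say that $F$ has \emph{order at least $j$} if it has such a period and $F_k=0$ for all $k<j$. For a fixed period, this condition survives sums and locally uniform limits.

\begin{lemma}\label{lem:sl2}
In any system, take $X \in \h$ and $Y,Z \in \g$ with $[X,Y]=Z$ and $[Z,X]=2X$, and with $\vec Z$ complete. Suppose that $v=\vec X^jw$, that $\vec Xv=0$, and that $\sum t^k\vec Y^kw/k!$ converges in $V$ for all $t$. Then $e^{t\vec Z}v$ has period $\per$ and order at least $j$, and
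\[
(\vec Z-j)v \in \ker\vec X \cap \vec X^{j+1}V.
\]
\end{lemma}
\begin{proof}
Because $X \in \h$, we have $[\vec X,\vec Y]=\vec Z$ and $[\vec Z,\vec X]=2\vec X$. These two relations alone give $[\vec X^{m+1},\vec Y]=(m+1)(\vec Z-m)\vec X^m$, and show that $\vec Z$ preserves $\ker \vec X$. By induction on $k$,
\[
\vec X^{j+k+1}\vec Y^kw=0, \qquad
\frac{\vec X^{j+k}\vec Y^kw}{(j+k)!\,k!}=\frac{1}{j!}\binom{\vec Z-j}{k}v.
\]
The case $k=1$ is the last claim. The left side of the second equation is the coefficient of $s^{j+k}t^k$ in the entire function $e^{s\vec X}\sum_l t^l\vec Y^lw/l!$. So
\[
\Phi(z)=\sum_k z^k\binom{\vec Z-j}{k}v
\]
is entire. The entire functions $\Phi(e^t-1)$ and $e^{-jt}e^{t\vec Z}v$ have the same Taylor series at $t=0$, so they are equal.
\end{proof}

\subsection{One complete vector field}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $\q$ be the set of $A$ with $\vec A$ complete. It contains $\p$ and is invariant under scaling and under $\Ad P$. Suppose that some $A \in \q$ is not in $\n$.

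Pick a maximal torus in $P$. The subalgebra $\n \supset \p$ is parabolic, so it is the sum of the nonnegative weight spaces of some cocharacter $\lambda_0$ of that torus. Let $\lambda$ be a large multiple of $\lambda_0$ plus a cocharacter which separates the roots. The component of $A$ of lowest $\lambda$-weight, say of weight $-d$, is then a root vector $Y \notin \n$. The elements
\[
A(s)=s^d\Ad_{\lambda(s)}A, \qquad s \ne 0,
\]
lie in $\q$ and depend polynomially on $s$, with $A(0)=Y$.

Work in the system $E \times \g \times \g^*$, with $w=v_Y$. Apply the maximum principle in $s$, as in Hartogs's theorem, and then Cauchy's estimate in $t$. On any compact set $K$, for any $R>0$, we get
\[
\frac{|\vec Y^kw|}{k!}
\le \max_{|s|=1}\frac{|\overrightarrow{A(s)}^kw|}{k!}
\le R^{-k}\max_{|s|=1,\ |t|\le R}\ \max_K\big|e^{t\overrightarrow{A(s)}}w\big|.
\]
So $\sum t^k\vec Y^kw/k!$ converges for all $t$. Let $X$ be a vector in the opposite root space, scaled so that $Z=[X,Y]$ is the coroot. Then $X,Z \in \p$. By Lemma~\ref{lem:det}, $\vec Xw=v_Z=0$ and $\vec Zw=-2w$. Lemma~\ref{lem:sl2}, with $j=0$, says that $e^{-2t}w$ has order at least $0$. So $w=0$, i.e.\ $Y \in \n$, a contradiction.

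Hence $\q \subset \n$. On $\n$, the map $A \mapsto \vec A$ preserves brackets. By Palais's theorem \cite{Palais}, a finite dimensional Lie algebra of vector fields generated by complete fields consists of complete fields. So $\q$ is a subalgebra, and it is parabolic because it contains $\p$. If $\q=\g$, the geometry is complete and flat. It is then a quotient of $G/P$, and equals $G/P$ because every element of $G$ has a fixed point there \cite[Section 5.1]{McKay}.
\end{proof}

The condition on $A$ in Theorem~\ref{thm:one} is necessary. If $Q \supset P$ is a proper parabolic subgroup, delete one fiber of $G/P \to G/Q$ from the model. The constant vector fields from the Lie algebra of $Q$ remain complete.

\section{Filtrations}
In this section $G$ is connected and reductive, $H$ is connected, and $N$ is a complete $(G,H)$-system.

\subsection{Rational elements}
Call $\tau \in \g$ \emph{rational} if $\exp(\per\,n\tau)=1$ for some integer $n>0$. In a $G$-module $W$, let $W_\tau^j$ be the sum of the eigenspaces of $\tau$ with eigenvalue at least $j$. Then $\g_\tau^0$ is the Lie algebra of a parabolic subgroup $P_\tau$, with nilradical $\g_\tau^{>0}$. The elements of
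\[
\Ad(P_\tau)\tau=\tau+\g_\tau^{>0}
\]
are called \emph{equivalent} to $\tau$. They all induce the same filtration on each module.

We recall some standard facts \cite{Borel}. Commuting rational elements lie in the Lie algebra of a maximal torus. The Lie algebra of each maximal torus of $P_\tau$ contains an element equivalent to $\tau$. Any two parabolic subgroups contain a common maximal torus. So any two rational elements are equivalent to two commuting ones.

Let $(\cdot,\cdot)$ be the trace form of a faithful module. It is rational and positive definite on the rational elements of any Cartan subalgebra. Write $|\tau|^2=(\tau,\tau)$.

\subsection{Filtrations of functions}
\begin{definition}
Let $\tau$ be rational. A \emph{$\tau$-filtration} is a decreasing family of closed subspaces $V^j \subset V$, $j \in \Q$, such that
\begin{enumerate}
\item for some integer $n>0$, called a \emph{denominator}, $V^j=V^{\lceil nj\rceil/n}$ for all $j$;
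\item $\vec AV^j \subset V^{i+j}$ for all $A \in \g_\tau^i$;
\item $(\vec\tau-j)V^j \subset V^{>j}$, where $V^{>j}=\bigcup_{k>j}V^k$;
\item $\bigcap_jV^j=0$.
\end{enumerate}
We do not require that the $V^j$ exhaust $V$.
\end{definition}

By (2), a $\tau$-filtration is also a $\tau'$-filtration for every $\tau'$ equivalent to $\tau$. After reindexing, it is a $c\tau$-filtration for any rational $c>0$.

\begin{example}\label{ex:start}
Let $\xi \in \h$ be rational. The flow of $\vec\xi$ comes from the $H$-action, so it is periodic. Let $V^j$ be the set of $v$ for which $e^{t\vec\xi}v$ has order at least $j$. Since $e^{t\vec\xi}\vec Ae^{-t\vec\xi}=\overrightarrow{\Ad_{\exp t\xi}A}$, these subspaces form a $\xi$-filtration.
\end{example}

The elements equivalent to $\xi$ usually lie outside $\h$. The next lemma uses the completeness of their vector fields.

\begin{lemma}\label{lem:expand}
If $V^j$ is a $\tau$-filtration with denominator $n$ and $v \in V^j$, then $e^{t\vec\tau}v$ has period $\per\,n$ and order at least $j$.
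\end{lemma}
\begin{proof}
We can assume that $j \in \frac1n\Z$. Take $l>j$ in $\frac1n\Z$. By (3), the operator induced by $\vec\tau$ on $V^j/V^l$ is killed by $\prod(x-k)$, where $k$ runs over $[j,l)\cap\frac1n\Z$. This polynomial has simple roots, and $V^l$ is closed. So, modulo $V^l$, the function $e^{t\vec\tau}v$ is a finite sum $\sum e^{kt}v_k$ over these $k$. Therefore $e^{\per\,n\vec\tau}v-v$ lies in every $V^l$, and vanishes by (4). For the same reason, the Fourier coefficients of index less than $j$ vanish.
\end{proof}

\begin{lemma}\label{lem:separated}
Take $A_1,\dots,A_r \in \g$ and closed subspaces $V_i^j \subset V$, for $1 \le i \le r$ and $j \in \frac1n\Z$, each invariant under all of $\vec A_1,\dots,\vec A_r$. Suppose that $e^{t\vec A_i}v$ has period $\per\,n$ and order at least $j$ whenever $v \in V_i^j$. Let $V^k$ be the closed span of the spaces $V_1^{j_1}\cap\dots\cap V_r^{j_r}$ with $j_1+\dots+j_r \ge k$. Then $\bigcap_kV^k=0$.
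\end{lemma}
\begin{proof}
Take $v \in V_1^{j_1}\cap\dots\cap V_r^{j_r}$. This intersection is invariant under all $r$ flows. So $e^{t_1\vec A_1}\cdots e^{t_r\vec A_r}v$ has period $\per\,n$ and order at least $j_i$ in each variable $t_i$. Therefore
\[
F_v(t)=e^{t\vec A_1}\cdots e^{t\vec A_r}v
\]
has period $\per\,n$ and order at least $\sum j_i$. By linearity and continuity, $F_v$ has order at least $k$ for every $v \in V^k$. If $v$ lies in every $V^k$, then $F_v=0$, and so $v=F_v(0)=0$.
\end{proof}

Notice that the flows in this lemma need not commute.

\begin{lemma}\label{lem:sum}
Let $\tau_1,\tau_2$ be commuting rational elements, $V_1^j$ a $\tau_1$-filtration and $V_2^j$ a $\tau_2$-filtration. Let $V^k$ be the closed span of the $V_1^i\cap V_2^j$ with $i+j \ge k$. Then $V^k$ is a $(\tau_1+\tau_2)$-filtration.
\end{lemma}
\begin{proof}
A common denominator gives (1). Joint eigenvectors of $\tau_1$ and $\tau_2$ span each $\g_{\tau_1+\tau_2}^i$, which gives (2). Both $\tau_1$ and $\tau_2$ lie in $\g_{\tau_1}^0\cap\g_{\tau_2}^0$, so both $\vec\tau_1$ and $\vec\tau_2$ preserve both filtrations. For $v \in V_1^i\cap V_2^j$ we therefore have
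\[
(\vec\tau_1-i)v \in V_1^{>i}\cap V_2^j, \qquad (\vec\tau_2-j)v \in V_1^i\cap V_2^{>j}.
\]
Adding these gives (3), since $V^{>k}$ is closed. Lemmas~\ref{lem:expand} and~\ref{lem:separated} give (4).
\end{proof}

\subsection{The order of a function}
Fix a nonzero $v \in V$ with $\vec Av=\chi(A)v$ for all $A \in \h$. Let $D$ be the set of rational $\tau$ such that $v$ lies in some term of some $\tau$-filtration. For $\tau \in D$, let
\[
\psi(\tau)=\sup\{j : v \in V^j \text{ for some $\tau$-filtration}\}.
\]
This is finite: by Lemma~\ref{lem:expand}, it is at most the index of any nonzero Fourier coefficient of $e^{t\vec\tau}v$. The last subsection shows that:
\begin{itemize}
\item $D$ and $\psi$ are invariant under equivalence;
\item if $\tau \in D$ and $c>0$ is rational, then $c\tau \in D$ and $\psi(c\tau)=c\psi(\tau)$;
\item if $\tau_1,\tau_2 \in D$ commute, then $\tau_1+\tau_2 \in D$ and $\psi(\tau_1+\tau_2)\ge\psi(\tau_1)+\psi(\tau_2)$;
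\item every rational $\xi \in \h$ lies in $D$, and $\psi(\xi)\ge\chi(\xi)$.
\end{itemize}
In particular $0 \in D$ and $\psi(0)=0$.

\begin{lemma}\label{lem:bound}
There is a constant $C$ such that $\psi(\tau)\le C|\tau|$ for all $\tau \in D$.
\end{lemma}
\begin{proof}
Take commuting linearly independent elements $\tau_1,\dots,\tau_d \in D$, with $d$ as large as possible. We can assume that $d>0$. Let $\s$ be their span over $\Q$. Choose a combination $\sigma$ of the $\tau_i$, with positive rational coefficients, at which no nonzero weight of $\s$ on $\g$ vanishes. There are $r,c>0$ such that, for all $\eta \in \s$ with $|\eta|\le r$,
\[
\sigma+\eta \in D, \qquad P_{\sigma+\eta}=P_\sigma, \qquad \psi(\sigma+\eta)\ge -c.
\]
The first and last of these hold because $\sigma+\eta$ is a positive combination of the $\tau_i$ with bounded coefficients.

Take $\tau \in D$ with $|\tau|\le r$, and a maximal torus in $P_\sigma\cap P_\tau$. Its Lie algebra contains an element $\tau'$ equivalent to $\tau$. Since the maximal tori of $P_\sigma$ are conjugate, it also contains $\Ad_p\s$ for some $p \in P_\sigma$. For $|\eta|\le r$, the element $\Ad_p(\sigma+\eta)$ is equivalent to $\sigma+\eta$, so lies in $D$. These elements span $\Ad_p\s$ and commute with $\tau'$. By maximality of $d$, we have $\tau'=\Ad_p\eta$ for some $\eta \in \s$, and $|\eta|=|\tau|\le r$. Now
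\[
\tau'+\Ad_p(\sigma-\eta)=\Ad_p\sigma,
\]
so $\psi(\tau)+\psi(\sigma-\eta)\le\psi(\sigma)$. Thus $\psi(\tau)\le\psi(\sigma)+c$ whenever $|\tau|\le r$. The lemma follows by homogeneity.
\end{proof}

\section{Effective characters}
\subsection{Algebraic subgroups}
\begin{proposition}\label{prop:algebraic}
Let $G$ be connected and reductive, $H \subset G$ a connected algebraic subgroup, and $\chi$ the derivative of an algebraic character of $H$. If $\chi$ occurs in a complete system, then $\chi$ is effective.
\end{proposition}
\begin{proof}
Fix a maximal torus and a Borel subgroup $T_0 \subset B_0 \subset G$. Let $\av$ be the real span of the cocharacters of $T_0$, and $\av^+$ the closed dominant chamber. Use the trace form to identify weights with rational points of $\av$.

Take a rational $\xi$ and a Borel subgroup $B$. Write $B=gB_0g^{-1}$, choosing $g$ so that $gT_0g^{-1}\subset P_\xi$. Let $\xi'$ be equivalent to $\xi$ and in the Lie algebra of that torus, and put $\xi_B=\Ad_g^{-1}\xi' \in \av$. In the irreducible module $W$ of highest weight $a$, the $B$-stable line lies in $W_\xi^j$ just when $(a,\xi_B)\ge j$. So $\xi_B$ does not depend on the choices, and the function
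\[
B \mapsto (a,\xi_B)
\]
is upper semicontinuous in the Zariski topology of the flag variety. It takes finitely many values. Taking nonnegative combinations of dominant weights, the same holds for every $a \in \av^+$.

Take $v$, $D$ and $\psi$ as in the last section. By Lemma~\ref{lem:bound}, the function $\psi(\tau)-\frac12|\tau|^2$ has a finite supremum $b$ on $D$, and a maximizing sequence $\tau_k$ has $|\tau_k|$ bounded. Pick Borel subgroups $B_k \subset P_{\tau_k}$, and let $a_k=(\tau_k)_{B_k}\in\av^+$. Passing to a subsequence, $a_k \to a \in \av^+$, and $B_k$ converges to some Borel subgroup $B$.

Take rational $\xi \in \h$ and rational $\varepsilon>0$. Replace $\tau_k$ and $\xi$ by equivalent elements $\tau_k'$ and $\xi'$ belonging to a maximal torus of $B_k\cap P_\xi$. Then $\tau_k'+\varepsilon\xi' \in D$ and $(\tau_k',\xi')=(a_k,\xi_{B_k})$, so
\[
b \ge \psi(\tau_k)-\tfrac12|\tau_k|^2+\varepsilon\chi(\xi)-\varepsilon(a_k,\xi_{B_k})-\tfrac12\varepsilon^2|\xi|^2.
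\]
Let $k \to \infty$, using semicontinuity, then divide by $\varepsilon$ and let $\varepsilon \to 0$:
\begin{equation}\label{eq:ineq}
(a,\xi_B)\ge\chi(\xi) \quad \text{for all rational } \xi \in \h.
\end{equation}

For this $a$, the Borel subgroups $B$ satisfying \eqref{eq:ineq} form a nonempty, Zariski closed, $H$-invariant subset of the flag variety. By Borel's fixed point theorem, one of them contains a Borel subgroup $S$ of $H$. Fix that $B$. On the rational elements of a maximal torus of $S$, the map $\xi \mapsto \xi_B$ is linear. Applying \eqref{eq:ineq} to $\xi$ and $-\xi$ gives $(a,\xi_B)=\chi(\xi)$ for these elements.

These are linear equations for $a$ with rational coefficients. They have a solution in the rational polyhedral cone $\av^+$, so they have a rational solution there, which we again call $a$. Choose $m>0$ so that $ma$ is a weight. Let $w$ span the $B$-stable line in the irreducible module of highest weight $ma$. Write $e^\chi$ for the character of $H$ with derivative $\chi$. The group $S$ acts on $w$ by $e^{m\chi}$, since a character of $S$ is determined on a maximal torus. So the map $h \mapsto e^{-m\chi}(h)\,hw$ descends to the connected projective variety $H/S$, and is constant.
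\end{proof}

\subsection{Subgroups normalized by a maximal torus}
A subgroup which is not algebraic might contain no algebraic torus. Here we use its root vectors instead.

\begin{proposition}\label{prop:regular}
Let $G$ be connected and semisimple, and let $H$ be connected and normalized by a maximal torus $T$, with $\hat H=G$. Suppose that $\chi$ vanishes on the root vectors in $\h$ and occurs in a complete system. Then $\chi$ is effective.
\end{proposition}
\begin{proof}
The algebra $\h$ is spanned by $\h\cap\tor$ and root vectors $X_1,\dots,X_r$, say for the roots $\alpha_1,\dots,\alpha_r$. No nonzero element of $\tor$ commutes with $\h$, because $\hat H=G$. So the $\alpha_i$ span $\tor^*$, and their coroots $Z_i$ span $\tor$.

For integers $j \ge 0$, let $V_i^j$ be the closure of $\ker\vec X_i\cap\vec X_i^jV$; for $j<0$, let $V_i^j=V_i^0$. These spaces decrease with $j$. They are invariant under $\vec A$ for all $A \in \tor$, since $[\vec A,\vec X_i]=\alpha_i(A)\vec X_i$. By Lemma~\ref{lem:sl2}, Lemma~\ref{lem:separated} applies to them, with $A_i=Z_i$. So the resulting spaces $V^k$ have zero intersection.

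Take $v \ne 0$ on which $\h$ acts by $\chi$. Each $\vec X_i$ kills $v$, so $v \in V^k\setminus V^{k+1}$ for some integer $k \ge 0$. The space $V^k$ is the closed span of finitely many spaces
\[
V^J=V_1^{j_1}\cap\dots\cap V_r^{j_r}, \qquad j_i \ge 0, \quad \textstyle\sum j_i=k.
\]
By Lemma~\ref{lem:sl2}, $(\vec Z_i-j_i)V^J \subset V^{k+1}$. Keep only those $J$ for which $V^J$ has nonzero image in $V^k/V^{k+1}$. Since the $Z_i$ span $\tor$, each $A \in \tor$ acts on that image by a scalar $\mu_J(A)$, where $\mu_J \in \tor^*$ and $\mu_J(Z_i)=j_i$. So $\prod_J(\vec A-\mu_J(A))$ maps $V^k$ into $V^{k+1}$. Applying this to $v$,
\[
\prod_J\big(\chi(A)-\mu_J(A)\big)=0 \quad \text{for all } A \in \h\cap\tor.
\]
Hence $\chi$ agrees on $\h\cap\tor$ with one of the $\mu_J$, say $\mu$.

As $\mu$ takes integer values on the $Z_i$, some positive multiple $m\mu$ is a weight of $T$. Let $w$ be a vector of weight $m\mu$ in the irreducible module having $m\mu$ as an extremal weight. Since $\mu(Z_i)\ge0$, the weight $m\mu+\alpha_i$ is longer than $m\mu$, so $X_iw=0$. Thus $\h$ acts on $w$ by $m\chi$.
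\end{proof}

\section{Curved geometries}
The construction below deforms the model by a 1-form, as Erickson \& McKay \cite{EricksonMcKay} do for real affine connections. Its flows are complete for the same reason as the overshears of Anders\'en \& Lempert \cite{AndersenLempert}.

\begin{proposition}\label{prop:curved}
Let $G$ be connected and semisimple, and $H \subset G$ a closed subgroup. Let $w$ be an $H$-fixed vector in a nontrivial irreducible $G$-module $W$. Then $G \to G/H$ has a complete Cartan geometry, modelled on $G/H$, such that $\kappa(A,\cdot)\ne0$ whenever $Aw\ne0$.
\end{proposition}
\begin{proof}
Take a root vector $X \in \g$ acting nontrivially on $W$. It acts nilpotently, so some $\ell \in W^*$ has $\ell X\ne0$ and $\ell X^2=0$. Define two functions on $G/H$ by $a(g)=\ell(gw)$ and $b(g)=\ell(Xgw)$. Then
\[
a(e^{sX}g)=a(g)+s\,b(g), \qquad b(e^{sX}g)=b(g).
\]
Let
\[
\omega=g^{-1}dg+a\,db\,\Ad_g^{-1}X=\Ad_g^{-1}\left(dg\,g^{-1}+a\,db\,X\right).
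\]
The form $a\,db$ comes from $G/H$, and it vanishes on the right invariant vector field $X^R$. So $\omega$ is an isomorphism on each tangent space, and is a Cartan connection. Being a gauge transform of $a\,db\,X$, it has curvature form $da\wedge db\,\Ad_g^{-1}X$.

Take $A \in \g$ and $g_0 \in G$, and let $c(t)=g_0e^{tA}$. The curve $e^{s(t)X}c(t)$ is a flow line of $\vec A$ just when
\[
\frac{ds}{dt}+\big(a(c)+s\,b(c)\big)\frac{d}{dt}b(c)=0.
\]
This equation is linear in $s$ with entire coefficients. Its solutions are entire, so the geometry is complete.

Finally, $\vec A$ differs from the left invariant field of $A$ by a multiple of $X^R$, so
\[
(da\wedge db)(X^R,\vec A)=\ell(Xgw)\,\ell(XgAw).
\]
If $Aw\ne0$, neither factor vanishes identically, because $W$ is irreducible.
\end{proof}

\section{Complete geometries}
\begin{proof}[Proof of Theorem~\ref{thm:nullity}]
Take a complete geometry, with nullity $\n$. By Lemma~\ref{lem:det}, $\chi_\n$ occurs in a complete system. It is the derivative of an algebraic character, so Proposition~\ref{prop:algebraic}, applied to $H^0$, makes it effective. By Lemma~\ref{lem:reduce}, $\hat\h\subset\n$. The second statement follows from Lemma~\ref{lem:hull} and Proposition~\ref{prop:curved}.
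\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G/H$ has a nonconstant holomorphic function, then $\hat\h\ne\g$. Lemma~\ref{lem:hull} and Proposition~\ref{prop:curved} then give a complete geometry which is not flat.

Conversely, suppose that $\hat\h=\g$, and take a complete geometry. If $H$ is algebraic, it is flat by Theorem~\ref{thm:nullity}. Otherwise $H$ is connected and normalized by a maximal torus. The form $\chi_\n$ is a trace, so it vanishes on root vectors, which act nilpotently. It is effective by Lemma~\ref{lem:det} and Proposition~\ref{prop:regular}. By Lemma~\ref{lem:reduce}, $\n=\g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compact}]
Let $G/H$ be the model. Since it is compact and simply connected, some compact connected semisimple subgroup of $G$ acts transitively on it \cite{Montgomery,Wang}. The complexification $L$ of that subgroup maps holomorphically to $G$. So $G/H=L/K$, where $K$ is the preimage of $H$, and $K$ is connected. The normalizer of the identity component of a cocompact complex subgroup is parabolic \cite{BorelRemmert,Tits}. Therefore $K$ is normalized by a maximal torus of $L$. By compactness, $\hat K=L$.

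Given a complete geometry, $E\times\g\times\g^*$ is a complete $(L,K)$-system. Let $\n'\subset\mathfrak l$ be the preimage of the nullity. The determinant in Lemma~\ref{lem:det}, formed with a basis of $\mathfrak l/\n'$, shows that $\chi_{\n'}$ occurs in a complete $(L,K)$-system. By Proposition~\ref{prop:regular} and Lemma~\ref{lem:reduce}, $\n'=\mathfrak l$. The image of $\mathfrak l$ and $\h$ together span $\g$, so the geometry is flat. It is therefore covered by its model, and the covering is finite because the model is compact.
\end{proof}

\begin{example}\label{ex:nocircles}
Let $G=\SL(2,\C)\times\SL(2,\C)$. Let $H$ consist of the pairs of upper triangular matrices with diagonals $(z,z^{-1})$ and $(z^2,z^{-2})$. Then $G/H$ is the quotient of $(\C^2\setminus0)^2$ by $\C^*$ acting with weights $1,1,2,2$. By Hartogs extension, its holomorphic functions are constant. So all complete geometries with this model are flat.

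Yet the model has no circles. A circle would be an orbit of a copy of $\mathfrak{sl}(2,\C)$ having a Borel subalgebra in a conjugate of $\h$. The coroot of that copy has eigenvalues $\pm1$ or $0$ on each factor $\C^2$. But each element of $\h$ has eigenvalues $\pm c$ on the first factor and $\pm2c$ on the second.
\end{example}

\begin{example}
Use instead the diagonals $(e^t,e^{-t})$ and $(e^{\sqrt{-1}t},e^{-\sqrt{-1}t})$. Then $G/H$ is a Calabi--Eckmann manifold $S^3\times S^3$, which is not K\"ahler. By Corollary~\ref{cor:compact}, every complete geometry with this model is a finite quotient of it.
\end{example}

\section{Conclusions}
Some hypothesis on the model is needed in Theorem~\ref{thm:main}. Let $H$ be a cocompact lattice in a semisimple group $G$. The form $\Ad_h^{-1}dx$ on the bundle $\g\times H\to\g$ is a complete Cartan connection which is not flat, although $G/H$ is compact. Likewise any nonabelian Lie group has a complete curved geometry modelled on a complex torus of the same dimension.

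It is natural to expect that condition (2) of Theorem~\ref{thm:main} implies flatness for every closed connected subgroup $H$ of a linear algebraic group $G$. We have not proved this, and two cases remain open. If $H$ is neither algebraic nor normalized by a maximal torus, it may supply too few filtrations with which to begin. If $G$ is not reductive, two rational elements need not be equivalent to commuting ones, so we cannot add their filtrations. Corollary~\ref{cor:compact} settles both cases when the model is compact and simply connected.

\end{document}
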